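# Coexisting periodic and chaotic convection, and a linear law relating entropy production to Lyapunov instability

Claude

*Autonomous unpublished manuscript*

Simulations by Castillo and Hoover suggested that a linear combination of the entropy production and the maximum Lyapunov exponent takes the same value for two convecting flows, one periodic and one chaotic, that coexist at one Rayleigh number. We prove a law of this kind for the untruncated two-dimensional Boussinesq equations with stress-free plates. For every Prandtl number there are wide cells, at Rayleigh numbers near $1.1\times10^6$, in which infinitely many periodic flows coexist with flows of positive Kolmogorov entropy. The simplest periodic flow produces more entropy than a chaotic flow that we exhibit. At unit Prandtl number a single combination $\mathrm{Nu}+a\lambda_1$, with $a>0$, is asymptotically the same for all of these flows and equals its value for pure conduction. The corresponding statement for the Kolmogorov entropy is false. The flows constructed are weak and unstable.

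## I. INTRODUCTION

A fluid layer heated from below can carry heat in several different ways under the same external conditions. Castillo and Hoover [1] simulated a compressible layer at unit Prandtl number and found a periodic and a chaotic flow at the same Rayleigh number. The periodic flow had the larger Nusselt number Nu, which is also the dimensionless entropy production. The chaotic flow had the larger maximum Lyapunov exponent $\lambda_1$. With a fitted coefficient $a$, the sum $\mathrm{Nu}+a\lambda_1$ was nearly the same for both. Taking $\lambda_1$ as an estimate of the Kolmogorov entropy, they proposed a link between entropy production and the loss of information.

To derive such a relation, one must first show that the equations of convection have chaotic solutions. Chaos in the Lorenz truncation [2] does not settle this. Curry *et al.* [3] found that the chaos of low-order two-dimensional models disappears as the resolution is increased. Rucklidge [4] obtained asymptotically exact chaotic models when a solute, a magnetic field, or rotation is added. Vakulenko [5] proved that the Boussinesq equations can be chaotic when an external heat source and other data may be chosen for the purpose. Positive topological entropy has recently been established for the Navier–Stokes equations on a torus [6]. For the ordinary Rayleigh–Bénard problem, the evidence we know of concerning chaos and its Lyapunov exponents is numerical [1,7,8].

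Here we prove both the coexistence and the linear law, adjusting only the Rayleigh number and the width of the cell. The mechanism is a resonance among three sets of rolls. Their amplitudes obey the three-wave equations of Vyshkind and Rabinovich [9]. The idea of reducing these equations to a one-dimensional map at small growth rate is taken from Hughes and Proctor [10]. We pass from the map to true orbits by the method of covering relations [11]. The new steps are the realization of this system within the full convection problem and the calculation of Nu and $\lambda_1$ on the resulting invariant set.

## II. ENTROPY PRODUCTION AND INSTABILITY OF COEXISTING FLOWS

The fluid fills $0<z<\pi$ and has period $2\pi/\alpha$ in $x$. We set the thermal diffusivity to unity and write $\mathrm{Ra}=\pi^4r^2$. The velocity is $(-\psi_z,\psi_x)$ and the temperature is $T=-z+\theta/r$, where

$$
\begin{aligned}
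\partial_t\nabla^2\psi+J(\psi,\nabla^2\psi)&=\mathrm{Pr}\,(\nabla^4\psi+r\theta_x),\\
\partial_t\theta+J(\psi,\theta)&=\nabla^2\theta+r\psi_x .
\end{aligned}\tag{1}
$$

Here $J(\psi,f)=\psi_xf_z-\psi_zf_x$, and $\psi=\psi_{zz}=\theta=0$ on the plates.

By a *flow* we mean an ergodic invariant probability measure of (1). Brackets denote averages over that measure and over the cell. The entropy production is

$$\mathrm{Nu}=\langle|\nabla T|^2\rangle=1+\langle\psi_x\theta\rangle/r .$$

A flow is *chaotic* if its Kolmogorov entropy $h$ is positive. Its maximum Lyapunov exponent $\lambda_1$ is taken over all perturbations of (1), with no symmetry imposed. We write $\lambda_0$ for the maximum exponent of the conducting state.

**Theorem.** *Fix $\mathrm{Pr}>0$. There are a constant $c>0$ and sequences $\alpha_j\to0$, $r_j\to r_*\in(107,108)$, and $0<\delta_j\to0$ such that, for large $j$, Eqs. (1) have a compact invariant set $\Lambda_j$ of smooth solutions with the following properties.*

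*(a) $\Lambda_j$ contains infinitely many periodic orbits and has positive topological entropy.*

*(b) Every flow on $\Lambda_j$ has $\mathrm{Nu}-1\le\delta_j^2/c$. There are two periodic flows $\mu_H,\mu_P$ and a chaotic flow $\mu_C$ on $\Lambda_j$ with*

$$\mathrm{Nu}(\mu_H)-\max\{\mathrm{Nu}(\mu_P),\mathrm{Nu}(\mu_C)\}\ge c\,\delta_j^2 .\tag{2}$$

*(c) If $\mathrm{Pr}=1$, there is a constant $a>0$, independent of $j$, such that*

$$\mathrm{Nu}+a\lambda_1=1+a\lambda_0+o(\delta_j^2)\tag{3}$$

*uniformly over all flows on $\Lambda_j$.*

The error in (3) is negligible compared with the difference (2). The chaotic flow therefore has a larger exponent than $\mu_H$, and

$$\frac{\mathrm{Nu}(\mu_H)-\mathrm{Nu}(\mu_C)}{\lambda_1(\mu_C)-\lambda_1(\mu_H)}\longrightarrow a .$$

This is the compensation observed in Ref. [1], with the same signs. Here one coefficient serves for infinitely many flows, and it is calculated in Eq. (15) below.

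The theorem also shows that $h$ cannot replace $\lambda_1$. The flows $\mu_H$ and $\mu_P$ both have $h=0$, while their Nusselt numbers differ by a fixed fraction of $\mathrm{Nu}-1$. Thus, in a given cell at given Ra and Pr, the entropy production need not be any function of the Kolmogorov entropy.

## III. DETAILS OF THE PROOF

We omit the index $j$. Constants denoted by $C$ and $c$, and those implied by $O(\cdot)$, do not depend on it.

### A. The resonant rolls

Extend $\psi$ and $\theta$ as odd functions of $z$, and expand them in plane waves with wave vectors $K=(k,n)\in\alpha\mathbb Z\times(\mathbb Z\setminus\{0\})$. Put $\kappa=|K|$, $v_K=\kappa\psi_K$, and $b_K=-i\theta_K$. Equations (1) become

$$
\begin{aligned}
\dot v_K&=\mathrm{Pr}\Big(-\kappa^2v_K+\frac{rk}{\kappa}b_K\Big)+\frac12\sum_{P+Q=K}(P\times Q)\frac{|Q|^2-|P|^2}{|P||Q|\kappa}\,v_Pv_Q,\\
\dot b_K&=-\kappa^2b_K+\frac{rk}{\kappa}v_K+\sum_{P+Q=K}\frac{P\times Q}{|P|}\,v_Pb_Q .
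\end{aligned}\tag{4}
$$

We abbreviate this as $\dot U=LU+B(U,U)$, with $B$ symmetric.

Each $2\times2$ block of $L$ is self-adjoint for the form $|v|^2/\mathrm{Pr}+|b|^2$. Its eigenvalues $\sigma_-\le\sigma_+$ satisfy $\sigma_-\le-c\kappa^2$ and $\sigma_+\le C-c\kappa^2$. The sign of $\sigma_+$ is that of $r|k|-\kappa^3$.

We use the $\ell^1$ norm of the coefficients in the eigenbasis. Since $|P\times Q|\le\kappa\min(|P|,|Q|)$ and $\big||P|-|Q|\big|\le\kappa$,

$$\|\kappa^{-1}B(U,U')\|\le C\|U\|\,\|U'\|,\tag{5}$$

with $C$ independent of the width of the cell.

For the moment let $k$ be any real number, and call $K$ *marginal* if $\sigma_+=0$. With $|k|=\sqrt r\,\eta$, this condition reads

$$\eta^{2/3}-\eta^2=n^2/r .$$

For $107\le r\le108$ there are two simple roots $s_n<l_n$ at each level $n=1,\dots,6$, and none at higher levels. As $r$ increases, $l_n$ increases and $s_n$ decreases. Table I gives the roots to within $10^{-5}$, as can be checked by substitution.

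TABLE I. Marginal wave numbers in units of $\sqrt r$.

| $n$ | $l_n(107)$ | $l_n(108)$ | $s_n(107)$ | $s_n(108)$ |
|---|---|---|---|---|
| 1 | 0.99295 | 0.99301 | 0.00090 | 0.00089 |
| 2 | 0.97127 | 0.97155 | 0.00724 | 0.00714 |
| 3 | 0.93318 | 0.93384 | 0.02466 | 0.02431 |
| 4 | 0.87469 | 0.87600 | 0.05992 | 0.05905 |
| 5 | 0.78629 | 0.78883 | 0.12433 | 0.12235 |
| 6 | 0.63319 | 0.63945 | 0.25380 | 0.24819 |

The mismatch $l_1-l_3-s_4$ changes sign on this interval. Its derivative is positive, because

$$r\frac{d\eta}{dr}=\frac{3\eta\,(1-\eta^{4/3})}{2\,(3\eta^{4/3}-1)}$$

is positive for $l_1$, less than $0.072$ for $l_3$, and less than $-0.088$ for $s_4$. Let $r_*$ be the zero of the mismatch. There we put $(k_1,k_2,k_3)=\sqrt{r_*}\,(l_1,l_3,s_4)$ and

$$K_1=(k_1,1),\qquad K_2=(-k_2,3),\qquad K_3=(-k_3,-4).$$

These vectors sum to zero. We call them, together with their mirror images, *the triad*.

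**Lemma 1.** *At $r_*$, suppose three marginal vectors sum to zero and one belongs to the triad. Then they are $K_1,K_2,K_3$, up to reflections.*

*Proof.* One level must be the sum of the other two, and the same holds for the roots. By Table I, the relation among the roots has the form $l=l'+s$ or $s=s'+s''$.

If $l_1$ occurs, the other two levels are consecutive, and their roots must add to $l_1$. All sums $l_{n+1}+s_n$ are below $0.973$. The sums $l_n+s_{n+1}$ exceed $0.995$ unless $n=3$.

If $l_3$ occurs, the other levels are $(1,2)$, $(1,4)$, $(2,5)$, or $(3,6)$. For $n=1,\dots,6$, the differences $|l_n-l_3|$ are within $0.004$ of $0.059,\,0.038,\,0,\,0.058,\,0.146,\,0.297$. The only match with the small root at a partner level is $l_1-l_3=s_4$.

If $s_4$ occurs, the other levels are $(1,3)$, $(2,2)$, $(1,5)$, or $(2,6)$. Apart from $l_1-l_3$, each relevant sum or difference is below $0.026$ or above $0.12$. ∎

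**Lemma 2.** *The ratio $k_3/k_1$ is irrational.*

*Proof.* Otherwise $k_i=\beta m_i$ with positive integers $m_1=m_2+m_3$. Marginality gives
$$(r_*\beta)^{2/3}m_i^{2/3}=\beta^2m_i^2+n_i^2 .$$
The determinant with rows $(m_i^{2/3},m_i^2,n_i^2)$ therefore vanishes. The cofactors of its first column are integers, and they are nonzero because the slopes $|n_i|/k_i$ are distinct.

Cube roots of distinct cube-free positive integers are linearly independent over the rationals [12]. Hence the three numbers $m_i^2$ have the same cube-free part, and so do the $m_i$. Then $m_1=m_2+m_3$ contradicts Fermat's theorem for exponent three. ∎

No periodic cell contains the exact triad, so we must approximate it. The irrationality will provide sufficiently accurate approximations from either side.

We construct solutions in the invariant class with $\psi$ odd and $\theta$ even in $x$. In this class the four mirror images of a mode share one real amplitude. A marginal eigenvector is $(v,b)=(1,\operatorname{sgn}k)$, and the corresponding amplitude is $(v+\mathrm{Pr}\,b\operatorname{sgn}k)/(1+\mathrm{Pr})$.

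Let $\kappa_i=|K_i|$ and $(\tau_1,\tau_2,\tau_3)=(\kappa_1,-\kappa_2,-\kappa_3)$. Projecting (4) on the triad gives $\dot A_1=\sigma_1A_1+c_1A_2A_3$ and its cyclic permutations, where at resonance

$$c_1=\frac{K_1\times K_2}{(1+\mathrm{Pr})\kappa_1\kappa_2\kappa_3}\,(\tau_3-\tau_2)(\tau_2+\tau_3-\mathrm{Pr}\,\tau_1).$$

Since $\kappa_1>\kappa_2>\kappa_3$, we have $c_2>0$ and $c_1,c_3<0$ for every Pr.

Suppose that $\sigma_i=\delta\hat\sigma_i$, with $\hat\sigma=(-1+\epsilon,\ \epsilon,\ -1-\epsilon)$. These signs allow us to choose constant real multiples $X,Y,Z$ of $A_2/\delta,A_1/\delta,A_3/\delta$ for which, in the time $t'=\delta t$,

$$X'=\epsilon X-4YZ,\qquad Y'=-(1-\epsilon)Y+XZ,\qquad Z'=-(1+\epsilon)Z+XY .\tag{6}$$

### B. The return map

Put $Y+Z=R\cos\phi$ and $Y-Z=R\sin\phi$. Then

$$
\begin{aligned}
X'&=\epsilon X-R^2\cos2\phi,\\
R'&=(X\cos2\phi-1+\epsilon\sin2\phi)R,\\
\phi'&=-X\sin2\phi+\epsilon\cos2\phi .
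\end{aligned}
$$

The vector field points strictly into the interval $0\le\phi\le\pi/2$. It is symmetric under $(X,\phi)\to(-X,\pi/2-\phi)$.

Let $E(X)=X-\ln X$. For $0<u<1$, define the decreasing function $G(u)>1$ by $E(G)=E(u)$. Put

$$J_1=G^{-1}[1.6,1.8],\qquad J_2=G^{-1}[2.2,2.6],\qquad f(u)=|2-G(u)| .$$

The inequalities $E(0.6)<E(1.6)$, $E(0.4)<E(2.2)$, and $E(2.6)<E(0.2)$ give

$$f(J_1)=[0.2,0.4]\supset J_2,\qquad f(J_2)=[0.2,0.6]\supset J_1\cup J_2,\tag{7}$$

with each inclusion in the interior. On both intervals $|f'|=(1/u-1)/(1-1/G)>1.08$.

**Lemma 3.** *Start from $R=\epsilon$, $X=u\in J_1\cup J_2$, and any $\phi\in[0,\pi/2]$. For small $\epsilon$, the next two crossings of $R=\epsilon$ are transversal. At the second, reached at time $t_R'$,*

$$X=2-G(u)+o(1),\quad \epsilon t_R'=G(u)-u+o(1),\quad \epsilon\int_0^{t_R'}\!X^2dt'=\frac{G(u)^2-u^2}{2}+o(1),\tag{8}$$

*uniformly as $\epsilon\to0$.*

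*Proof.* The orbit has a long quiet phase followed by a burst.

While $R\le\epsilon$ and $t'\le3/\epsilon$, we have $X=ue^{\epsilon t'}+O(\epsilon)>0.1$. Hence $\phi'\le-c(\pi/2-\phi+\epsilon)$ for $\phi\ge\pi/4$, and $\phi'\le-c\phi+\epsilon$ for $\phi\le\pi/4$. After a time $O(\ln\epsilon^{-1})$, therefore, $\phi=O(\epsilon)$. Integrating the equation for $R$ gives

$$\epsilon\ln(R/\epsilon)=E(ue^{\epsilon t'})-E(u)+O(\epsilon\ln\epsilon^{-1}).$$

Also $R'<0$ while $X<0.9$. The first return to $R=\epsilon$ thus occurs at $X=G+o(1)$, where $R'>0$. Its time satisfies $\epsilon t'=\ln(G/u)+o(1)$, and $\ln(G/u)=G-u<3$.

Now fix a small $R_0$. As $R$ rises from $\epsilon$ to $R_0$, we have $R'\ge R/2$ so long as $X\ge1.55$. The rise therefore takes a time $O(\ln\epsilon^{-1})$ and changes $X$ by $O(R_0^2)+o(1)$, which preserves that condition.

Next, for a bounded time, the orbit converges to a solution of $\phi=0$, $X'=-R^2$, $R'=(X-1)R$. These solutions are semicircles centered on $X=1$. The orbit thus returns to $R=R_0$ with $X=2-G+O(R_0^2)+o(1)$.

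Finally, while $|X|\le0.7$, we have $R'\le-R/4$ for every $\phi$. The descent to $R=\epsilon$ takes a time $O(\ln\epsilon^{-1})$ and again changes $X$ by $O(R_0^2)+o(1)$.

Since $R_0$ is arbitrary, the first formula in (8) follows. The burst contributes $o(1)$ to the other two. ∎

Fix a small $\epsilon$. The return map is continuous on the four rectangles $\pm J_i\times[0,\pi/2]$. By (7) it has the transitions

$$\pm J_1\to\pm J_2,\qquad \pm J_2\to\mp J_1,\qquad \pm J_2\to\mp J_2 .\tag{9}$$

In each transition, the two $X$ edges of the first rectangle land strictly on opposite sides of the second, and every image has $0<\phi<\pi/2$.

These are strict inequalities about transversal crossings within a bounded time. They persist for all Lipschitz vector fields uniformly close to (6), as does the smallness of the errors in (8). In particular, they hold for an open set $\mathcal O$ of rate vectors $\hat\sigma$.

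### C. Passage to the full equations

**Choice of the cell.** Regard $(k_1,k_3,r)$ as variables near the resonance, with $k_2=k_1-k_3$. Each $\sigma_i$ is a nonvanishing smooth multiple of the difference between $k_i$ and its marginal value. Because the mismatch has a simple zero, the map $(k_1,k_3,r)\mapsto(\sigma_1,\sigma_2,\sigma_3)$ is a local diffeomorphism.

Choose $\hat\sigma\in\mathcal O$ so that $k_3/k_1$ has a nonzero derivative at $\delta=0$ along the ray $\sigma=\delta\hat\sigma$. This excludes only a plane. By Lemma 2, the resonant ratio has infinitely many continued-fraction convergents $p/m$ on each side, each within $m^{-2}$ of it. For infinitely many $m$, therefore, some $\delta>0$ on the ray gives $k_3/k_1=p/m$. Put $\alpha=k_1/m$. The detuned triad then fits in the cell, and

$$\delta=O(\alpha^2).\tag{10}$$

Nine other marginal roots remain. For each, take the nearest lattice mode, and pass to a subsequence along which its $\sigma_+/\delta$ converges in $[-\infty,\infty]$. Call the mode a *spectator* if the limit is finite.

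Since $\partial_r\sigma_+>0$ at every root, adding a small fixed multiple of $\delta$ to $r$ makes all the finite limits nonzero. The limit for the triad, which we again call $\hat\sigma$, stays in $\mathcal O$.

Call the triad and the spectators *slow*, and all other modes *fast*. A mode that is not the nearest one to a root has $|\sigma|\ge c\alpha$, because the roots are simple. By (10), all fast modes therefore have $|\sigma|\ge\gamma$, where $\gamma\le1$ and $\delta/\gamma\to0$. For these modes,

$$\kappa\,e^{-|\sigma|t}\le C(1+t^{-1/2})\,e^{-\gamma t/2},\qquad t>0 .\tag{11}$$

The integral of the right side is $O(1/\gamma)$.

**Reduction.** We use the Lyapunov–Perron construction [13], keeping track of the constants. Put $U=\delta V$ and use the time $t'$. Cut off $B$ outside a fixed ball large enough to contain the orbits of Lemma 3 with room to spare.

Write Duhamel's formula on the whole time axis. Prescribe the slow component at $t'=0$, integrate the decaying fast modes from $-\infty$, and integrate the growing ones from $+\infty$. Use the norm $\sup e^{-\nu|t'|}\|V\|$, with $\nu$ large and fixed.

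By (5) and (11), the slow part of this map has Lipschitz constant $O(1/\nu)$, and the fast part has Lipschitz constant $O(\delta/\gamma)$. The map is therefore a contraction. Its fixed points form an invariant Lipschitz graph, of height $O(\delta/\gamma)$, over the slow modes. Complete orbits on the graph that stay in the ball solve (1), and they are smooth by parabolic regularity.

By Lemma 1, for large $j$ no quadratic term among the slow modes couples the triad to a spectator. Within the ball, the vector field on the graph thus converges uniformly to a direct product. One factor is the triad system with rates $\hat\sigma$. The other is

$$w'=\Omega w+O(|w|^2),$$

where $w$ lists the spectator amplitudes and $\Omega$ is diagonal and invertible.

**Periodic and chaotic orbits.** Multiply each rectangle by a small cube $|w_i|\le\omega$. In the product system, one return multiplies $w_i$ by $e^{\Omega_it'_R}$, with an error $O(\omega^2)$. Each growing coordinate is thus stretched across $[-\omega,\omega]$, and each decaying one is mapped into its interior. These conditions, and those following (9), hold on the graph for large $j$.

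Let $\mathcal R$ be the return map on the graph. For any closed path in (9), consider the cyclic equations $\mathcal R(\zeta_l)-\zeta_{l+1}=0$ on the product of the corresponding boxes. The components for $X$ and the growing $w_i$ have opposite signs on the two corresponding faces of box $l$. Those for $\phi$ and the decaying $w_i$ have opposite signs on the two corresponding faces of box $l+1$. The Poincaré–Miranda theorem gives a zero, which is a periodic orbit following the path.

By compactness, every doubly infinite path is also followed by an orbit. Let $\Lambda$ be the union of all orbits whose returns follow such paths. It is compact and invariant. Its return map factors onto the shift on sequences of 1s and 2s with no two adjacent 1s, which has entropy $\ln[(1+\sqrt5)/2]$. For each $j$ the return times are bounded, so part (a) follows.

**Size of the corrections.** On $\Lambda$, write $U=A+W_s+W_f$ for the triad, spectator, and fast parts, and put $W=W_s+W_f$. In this paragraph norms include the supremum over time. We know that $\|A\|\le C\delta$ and $\|W\|\le[C\omega+o(1)]\delta$.

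By Lemma 1, neither $B(A,A)$ nor $B(A,W_s)$ has a spectator component. The same lemma shows that the fast modes in $B(A,A)$ have eigenvalues bounded away from zero. Duhamel's formula for bounded solutions therefore gives

$$\|W_s\|\le\frac C\delta\big(\delta\|W_f\|+\|W\|^2\big),\qquad \|W_f\|\le C\delta^2+C\frac\delta\gamma\|W\| .$$

For small $\omega$, these inequalities imply $W=O(\delta^2)$. Since $\dot A=O(\delta^2)$, one integration by parts in Duhamel's formula then gives

$$W=O(\delta^2),\qquad W_f=-L^{-1}B(A,A)_f+o(\delta^2).\tag{12}$$

### D. Entropy production

For any flow on $\Lambda$, the average of $d(A_i^2)/dt$ vanishes. By (12), this says that
$$\delta\hat\sigma_i\langle A_i^2\rangle+c_i\langle A_1A_2A_3\rangle=o(\delta^3).$$
All three intensities are thus fixed by one of them:

$$\langle A_i^2\rangle=q_i\langle A_2^2\rangle+o(\delta^2),\qquad q_i=\frac{c_i\hat\sigma_2}{c_2\hat\sigma_i}>0 .\tag{13}$$

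Here $q_2=1$, while $q_1$ and $q_3$ are $O(\epsilon)$. Parseval's identity gives

$$\mathrm{Nu}-1=\sum_id_i\langle A_i^2\rangle+o(\delta^2),\qquad d_i=\frac{4k_i}{r_*\kappa_i}.$$

Hence $(\mathrm{Nu}-1)/\delta^2$ is a fixed positive multiple of $\langle X^2\rangle$, up to $o(1)$. We evaluate this mean from (8), at first omitting the errors.

For the word $222\ldots$, the fixed point of $f$ has $G-u=2=\ln(G/u)$. Thus $u=2/(e^2-1)$ and

$$\langle X^2\rangle=1+u=\coth1>1.313 .$$

For the word $1212\ldots$, we have $G(u_1)=2-u_2$ and $G(u_2)=2+u_1$. The function $u\mapsto G(2-G(u))-2$ is decreasing. Since $2-G(0.52)\approx0.289$ and $G(0.289)-2\approx0.41$, we have $u_1<0.52$ and $u_2<0.29$. Therefore

$$\langle X^2\rangle=1+\frac{u_1}{2-u_2}<1.305 .$$

Let $\mu_H$ and $\mu_P$ be periodic flows with these two words.

Now restore the errors in (8), and let $e_0$ bound them. Since $|f'|>1.08$, a return whose next $N$ symbols agree with those of an exact orbit of $f$ lies within $O(1.08^{-N}+e_0)$ of that orbit. The two means therefore change by only $O(e_0)$.

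Next take all concatenations of the blocks $(12)^N2$ and $(12)^{N+1}2$. They form a subshift of positive entropy. By the variational principle and Abramov's formula, the orbits with these itineraries carry a chaotic flow $\mu_C$. The preceding estimate shows that its $\langle X^2\rangle$ is within $O(1/N+e_0)$ of the value for $1212\ldots$. Taking $N$ large and $e_0$ small proves part (b).

### E. Maximum Lyapunov exponent

Now let $\mathrm{Pr}=1$, so that $\sigma_+=-\kappa^2+r|k|/\kappa$. Its maximum lies at level 1 and at $|k|=k_*$, where
$$2k_*(1+k_*^2)^{3/2}=r,\qquad k_*\approx2.57 .$$
The maximum is nondegenerate. Perturbations obey

$$\dot V=[L+\mathcal C(t)]V,\qquad \mathcal C=\mathcal C_1+\mathcal C_2=2B(A,\cdot)+2B(W,\cdot).$$

Near the maximum, the spacing of the eigenvalues need not exceed $\delta$. We therefore treat a group of modes together.

**Reduction to the leading modes.** At distances of order $\alpha^{1/2}$ from $k_*$, successive eigenvalues on either side differ by amounts of order $\alpha^{3/2}$. We can thus choose a projection $\Pi$ on the leading modes with two properties. All its modes lie at level 1 and have $\big||k|-k_*\big|=O(\alpha^{1/2})$. They are separated from the rest of the spectrum by a gap $\gamma_1\ge c\alpha^{3/2}$. By (10), $\delta/\gamma_1\to0$.

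Put $\Theta=1-\Pi$. The graph $\Theta V=H(t)\Pi V$ is invariant if

$$\dot H=L_\Theta H-HL_\Pi+\mathcal C_{\Theta\Pi}+\mathcal C_{\Theta\Theta}H-H\mathcal C_{\Pi\Pi}-H\mathcal C_{\Pi\Theta}H .$$

The propagator $H\mapsto e^{tL_\Theta}He^{-tL_\Pi}$ obeys the bound (11) with $\gamma_1$ in place of $\gamma$. Integration from $-\infty$ and the contraction principle give a solution $H=O(\delta/\gamma_1)$.

The transverse part $\Theta V-H\Pi V$ has generator $L_\Theta+\mathcal C_{\Theta\Theta}-H\mathcal C_{\Pi\Theta}$. By (5), it grows at a rate at most $\lambda_0-\gamma_1+O(\delta)$. This is below the rate on the graph found next, so the graph determines $\lambda_1$.

The triad occupies levels 1, 3, and 4. Hence $\mathcal C_1$ sends level 1 only to levels 2 through 5, whose eigenvalues are lower by a fixed amount. It follows that $\Pi\mathcal C_1\Pi=0$, and that the operator with elements

$$(H_0)_{MK}=\frac{(\mathcal C_1)_{MK}}{\sigma_K-\sigma_M}$$

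is $O(\delta)$. It satisfies the equation for $H$ with residual $O(\delta^2)$, so $H-H_0=O(\delta^2/\gamma_1)$. The generator on the graph is therefore

$$L_\Pi+\Pi\mathcal C_2\Pi+\Pi\mathcal C_1H_0+o(\delta^2).$$

A coupling between two modes of $\Pi$ requires a horizontal shift close to $0$ or to $\pm2k_*\approx\pm5.14$. A spectator would also have to lie at level 2. The marginal wave numbers there are about $0.07$ and $10.1$, so spectators do not contribute.

By (12), the remaining terms are quadratic in $A$, up to $o(\delta^2)$. Their nonzero shifts $|k_i\pm k_l|$ lie in $[0.6,1.3]$ or exceed 9. Only the zero shifts survive, and these give diagonal terms proportional to $A_i^2$. Their coefficients are continuous in $k$ and $r$, and even in $k$ by reflection symmetry. The generator is thus

$$L_\Pi+\Big(\sum_ig_iA_i(t)^2\Big)\mathrm{Id}+\mathcal E(t),\qquad \|\mathcal E\|\le\varrho=o(\delta^2),$$

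with constants $g_i$ that do not depend on $\epsilon$.

Factor out the scalar term. The remaining growth rate is at most $\lambda_0+\varrho$.

For a lower bound, note that at most two distinct eigenvalues lie within $c\alpha^2$ of $\lambda_0$, and that $\varrho\ll\alpha^2$. There is therefore a leading group of width at most $5\varrho$, followed by a gap larger than $5\varrho$. The cone in which this group carries at least half of the norm is forward invariant, since the gap exceeds $4\varrho$. Vectors in the cone grow at a rate at least $\lambda_0-7\varrho$. Consequently,

$$\lambda_1=\lambda_0+\sum_ig_i\langle A_i^2\rangle+o(\delta^2).\tag{14}$$

**The sign of the coefficient.** Because $q_1$ and $q_3$ are small, it suffices to find the sign of $g_2$. The horizontally uniform distortion due to $A_2$ lies at level 6 and does not contribute. Only $\Pi\mathcal C_1H_0$ remains.

Take $K=(k_*,1)$, with $\kappa=|K|$ and eigenvector $(1,1)$. For each of the four waves $P=(\pm k_2,\pm3)$, put $M=K+P$ and

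$$D=P\times K,\qquad \tau=\kappa_2\operatorname{sgn}P_x,\qquad S=\sigma_+(K)+|M|^2,\qquad \beta=\frac{rM_x}{|M|},$$

$$p_1=\frac{\kappa+\tau}{|M|},\qquad p_2=\frac{|M|^2-\tau^2+\tau\kappa}{|M|}.$$

By (4), this wave forces the mode $M$ with the vector
$$\pm\frac{DA_2(\kappa-\tau)}{\kappa\kappa_2}\,(p_1,1).$$
The response $(v_M,b_M)$ is this vector multiplied by
$$\frac1{S^2-\beta^2}\begin{pmatrix}S&\beta\\ \beta&S\end{pmatrix}.$$
Scattering back by $-P$, and projecting with $(v+b)/2$, gives $\mp DA_2(p_2v_M+\kappa b_M)/(2\kappa\kappa_2)$. Hence

$$g_2=\sum_P\frac{D^2(\tau-\kappa)F}{2\kappa^2\kappa_2^2},\qquad F=\frac{p_2(Sp_1+\beta)+\kappa(\beta p_1+S)}{S^2-\beta^2}.$$

Table II evaluates these expressions at $r\approx107.6$, where $\kappa\approx2.76$, $k_2\approx9.68$, $\kappa_2\approx10.14$, and $\sigma_+(K)\approx92.7$.

TABLE II. The four contributions to $g_2$.

| $P$ | $D^2$ | $p_1$ | $p_2$ | $S$ | $\beta$ | $F$ |
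|---|---|---|---|---|---|---|
| $(k_2,3)$ | 3.9 | 1.00 | 7.1 | 259 | 102 | 0.063 |
| $(k_2,-3)$ | 302 | 1.04 | 6.4 | 247 | 106 | 0.067 |
| $(-k_2,3)$ | 302 | −0.90 | −7.9 | 159 | −94 | 0.153 |
| $(-k_2,-3)$ | 3.9 | −1.00 | −10.3 | 147 | −104 | 0.30 |

Crude bounds suffice. Throughout $107\le r\le108$, we have $0<F<0.08$ in the first two rows, $F>0.12$ in the third, and $F>0$ in the fourth. Therefore

$$2\kappa^2\kappa_2^2\,g_2<(k_2+3k_*)^2\,\big[0.16(\kappa_2-\kappa)-0.12(\kappa_2+\kappa)\big]<0 .$$

For small $\epsilon$ it follows that $\sum_ig_iq_i<0$. Combining (13) and (14) with the formula for Nu gives (3), with

$$a=-\frac{\sum_id_iq_i}{\sum_ig_iq_i}>0 .\tag{15}$$

Every error estimate is uniform on $\Lambda$, so part (c) is proved. ∎

The table gives $g_2\approx-0.30$. Thus $a\approx0.12$ in our units when $\epsilon$ is small.

## IV. CONCLUSIONS

Two-dimensional Boussinesq convection between stress-free plates has chaotic solutions at every Prandtl number, with no added force or heat source. They coexist with infinitely many periodic solutions. At unit Prandtl number, a single linear combination of entropy production and maximum Lyapunov exponent is asymptotically constant over the whole family.

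The proof identifies the cause. The mean energy balance (13) of the resonant rolls leaves only one intensity free, and both Nu and $\lambda_1$ respond linearly to it. The Kolmogorov entropy does not obey such a law.

The setting differs from that of Ref. [1], where the fluid was compressible, the plates were no-slip, and the two flows were attractors. Our flows are weak and unstable, and their $\lambda_1$ measures the growth of large-scale rolls on top of them. The theorem does not decide whether the law holds for attractors, and it does not address the $\mathrm{Ra}^{2/9}$ scaling also suggested in Ref. [1].

---

[1] V. M. Castillo and Wm. G. Hoover, Phys. Rev. E **58**, 7350 (1998); arXiv:nlin/0006006.

[2] E. N. Lorenz, J. Atmos. Sci. **20**, 130 (1963).

[3] J. H. Curry, J. R. Herring, J. Loncaric, and S. A. Orszag, J. Fluid Mech. **147**, 1 (1984).

[4] A. M. Rucklidge, J. Fluid Mech. **237**, 209 (1992).

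[5] S. Vakulenko, arXiv:1901.01254.

[6] *The Navier–Stokes equations are chaotic*, arXiv:2612.09214.

[7] A. Karimi and M. R. Paul, *Quantifying spatiotemporal chaos in Rayleigh–Bénard convection*, arXiv:1201.3652.

[8] J. Cullen, M. Y. Vinograd, and P. Clark di Leoni, arXiv:2609.04477.

[9] S. Ya. Vyshkind and M. I. Rabinovich, Sov. Phys. JETP **44**, 292 (1976).

[10] D. W. Hughes and M. R. E. Proctor, Physica D **46**, 163 (1990); Nonlinearity **3**, 127 (1990).

[11] P. Zgliczyński and M. Gidea, J. Differential Equations **202**, 32 (2004).

[12] A. S. Besicovitch, J. London Math. Soc. **15**, 3 (1940).

[13] A. Vanderbauwhede and G. Iooss, Dynamics Reported (N.S.) **1**, 125 (1992).
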